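\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\title{A short proof of the Chen--Hacon inequalities for threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\Vol{\operatorname{Vol}}
\newcommand\OO{{\mathcal{O}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\begin{abstract}
J.~A.~Chen and Hacon found positive constants $c$, $c'$, $m_1$ such that every smooth complex projective $3$-fold $X$ of general type satisfies $\chi(\omega_X)\geq -c\Vol(X)$, and $P_m(X)\geq c'm^3\Vol(X)$ for $m\geq m_1$. We give a short proof, in which the combinatorics of baskets is replaced by one inequality for seven points on a circle.
\end{abstract}
\maketitle

\section{Introduction and earlier results}
The Euler characteristic $\chi(\omega_X)$ of a surface of general type is positive. The same is true of a Gorenstein minimal $3$-fold of general type, by the Miyaoka--Yau inequality $K_X^3\leq 72\chi(\omega_X)$. Without the Gorenstein hypothesis, $\chi(\omega_X)=-\chi(\OO_X)$ takes arbitrarily negative values, for instance on diagonal quotients of products of three hyperelliptic curves.

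J.~A.~Chen and Hacon \cite{CH} proved that the volume controls how negative it can be. We work over $\mathbb C$, and a minimal $3$-fold is projective with terminal singularities and nef canonical divisor.

\begin{thm}[Chen--Hacon]\label{T-1}
There is a constant $c>0$ such that every minimal $3$-fold $X$ of general type satisfies
$$\chi(\omega_X)\geq -cK_X^3.$$
\end{thm}

They also obtained a uniform lower bound for the plurigenera.

\begin{thm}[Chen--Hacon]\label{T-2}
There are constants $c'>0$ and $m_1>0$ such that every minimal $3$-fold $X$ of general type satisfies
$$P_m(X)\geq c'm^3K_X^3\qquad\text{whenever } m\geq m_1.$$
\end{thm}

The proof in \cite{CH} depends on an inequality of J.~A.~Chen and M.~Chen \cite{CC1}, which bounds $\chi(\OO_X)$ by plurigenera. That inequality is verified for every possible point of Reid's basket, by an induction on continued fractions. The induction needs two lemmas on how the correction terms in Riemann--Roch add up, and a separate check of the points of index at most $12$. Theorem~\ref{T-2} is then derived from further estimates on the growth of plurigenera.

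A second approach to Theorem~\ref{T-1} comes from the work of M.~Chen and Z.~Jiang \cite[Theorem 2.1 and Corollary 2.3]{CJ}. They prove inequalities $\Vol(X)\geq a\,h^0(\Omega_X^k)-b$ in every dimension, with good constants in dimension three. Their proof uses Kawamata's extension theorem and the theorem of Campana--Peternell and Campana--P\u{a}un on the positivity of quotients of $\Omega_X^k$. To remove the term $b$ one needs, in addition, a uniform lower bound for the volume. This comes either from the boundedness theorem of Hacon--McKernan, Takayama and Tsuji (see \cite{HM,Ta}) or from the theory of baskets in \cite{CC1}.

The aim of this note is to prove both theorems with none of this machinery. A suitable combination of the terms in Reid's formula is a sum of \emph{distances on circles} (Lemma~\ref{L-sigma}). One classical metric inequality then bounds $\chi(\OO_X)$ by plurigenera, with no induction and no list of cases. The same distances bound the indices in the basket when the plurigenera are small. Finally, we prove Theorem~\ref{T-1} first, after which Theorem~\ref{T-2} is a one-line consequence.

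Besides standard facts on minimal models we quote two results, both of which are also used in \cite{CH}. They are Reid's plurigenus formula, and the theorem of Koll\'ar and M.~Chen that a pluricanonical pencil gives a birational pluricanonical map. The constants so obtained are explicit but enormous. The numerical values mentioned in \cite{CH} use in addition the effective birationality theorem of Chen and Chen. With that extra input our argument improves them slightly (Remark~\ref{R}).

Several ideas are borrowed. The plan of bounding $\chi(\OO_X)$ by plurigenera, and then asking whether some small plurigenus is at least $2$, is that of \cite{CC1} and \cite{CH}. The use of Reid's formula to restrict baskets with small plurigenera goes back at least to Fletcher \cite{F}. The case $j=1$ of Lemma~\ref{L-sigma} is \cite[Lemma 6]{CH}, and the degree estimate in Section~3 also appears in \cite{CH}. Lemma~\ref{L-circle} is an instance of the hypermetric inequalities of Deza and Kelly, with their usual proof by cuts; see \cite{Ke} and \cite{DL}. Its application to plurigenera appears to be new.

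\section{Two inequalities}
This section is devoted to the following statement. We write $\chi=\chi(\OO_X)$ and $P_m=P_m(X)$.

\begin{thm}\label{T-3}
Let $X$ be a minimal $3$-fold of general type. Then
\begin{equation}\label{E1}
\begin{split}
&2P_5+5P_6+3P_7+7P_8+3P_{10}+2P_{12}+P_{14}\\
&\quad\geq 2\chi+17P_2+7P_3+10P_4+3P_9+3P_{11}+2P_{13}+P_{15}.
\end{split}
\end{equation}
If moreover $P_k\leq 1$ for $2\leq k\leq 150$, then
\begin{equation}\label{E2}
K_X^3\geq \frac{1}{150!}.
\end{equation}
\end{thm}

We first recall Reid's plurigenus formula, which is \cite[Corollary 10.3]{YPG} combined with Kawamata--Viehweg vanishing. Attached to $X$ is its basket $\mathscr B$, a finite list of pairs $(b,r)$ of coprime integers with $0<b\leq r/2$, possibly with repetitions. For all $m\geq 2$,
\begin{equation}\label{RR}
P_m=\frac{m(m-1)(2m-1)}{12}K_X^3-(2m-1)\chi+\sum_{j=1}^{m-1}F_j,
\end{equation}
where
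$$F_j=\sum_{(b,r)\in\mathscr B}\frac{\overline{jb}\,(r-\overline{jb})}{2r}\geq 0$$
and the bar denotes the least nonnegative residue modulo $r$.

Let $\|x\|_r$ be the distance from $x$ to the nearest multiple of $r$, and put
$$\sigma_j=\sum_{(b,r)\in\mathscr B}\|jb\|_r .$$

\begin{lem}\label{L-sigma}
We have $\sigma_1=10\chi+5P_2-P_3$, and
$$\sigma_j=6\chi+4(P_{j+1}-P_j)+P_{2j}-P_{2j+1}\qquad\text{for } j\geq 2.$$
\end{lem}

\begin{proof}
Fix $(b,r)\in\mathscr B$ and let $a=\|jb\|_r$. Then $jb\equiv\pm a$ and $2jb\equiv\pm 2a$ modulo $r$, with $0\leq 2a\leq r$. So $(b,r)$ contributes
$$4\cdot\frac{a(r-a)}{2r}-\frac{2a(r-2a)}{2r}=a$$
to $4F_j-F_{2j}$, and hence $\sigma_j=4F_j-F_{2j}$.

For $m\geq 1$ let $\chi_m$ be the right-hand side of \eqref{RR}. Taking differences gives $F_j=2\chi+\chi_{j+1}-\chi_j-\frac12j^2K_X^3$. The volume cancels from $4F_j-F_{2j}$, leaving
$$\sigma_j=6\chi+4(\chi_{j+1}-\chi_j)+\chi_{2j}-\chi_{2j+1}.$$
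Now substitute $\chi_1=-\chi$, and $\chi_m=P_m$ for $m\geq 2$.
\end{proof}

Thus, if $\chi$ were much larger than the first few plurigenera, the sequence $\sigma_1,\sigma_2,\sigma_3,\dots$ would begin nearly in the ratio $10:6:6:\cdots$. The next lemma shows that distances on a circle do not allow this.

\begin{lem}\label{L-circle}
For any $b$ and any $r>0$, the numbers $d_j=\|jb\|_r$ satisfy
$$5d_1+2d_2\leq d_3+3d_4+3d_5+2d_6+d_7.$$
\end{lem}

\begin{proof}
On the circle $\mathbb R/r\mathbb Z$ mark four red points $0,b,2b,3b$ and three blue points $5b,6b,7b$, not necessarily distinct. The distance from $ib$ to $jb$ is $d_{|i-j|}$. Give a pair of marked points the weight $+1$ if their colours differ and $-1$ otherwise.

Suppose that the half circle $[t,t+r/2)$ contains $p$ red and $q$ blue points. Since $p-q$ is an integer, the pairs which it separates have total weight
$$p(3-q)+q(4-p)-p(4-p)-q(3-q)=(p-q)(p-q-1)\geq 0.$$
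Two points at distance $d$ are separated for a set of $t\in\mathbb R/r\mathbb Z$ of measure $2d$. Integrating over $t$, we find that the weighted sum of all the distances is nonnegative. That is,
$$(d_2+2d_3+3d_4+3d_5+2d_6+d_7)-(3d_1+2d_2+d_3)-(2d_1+d_2)\geq 0,$$
where the three brackets come from the mixed, the red and the blue pairs.
\end{proof}

\begin{proof}[Proof of inequality \eqref{E1}]
Summing Lemma~\ref{L-circle} over the basket gives
$$5\sigma_1+2\sigma_2\leq\sigma_3+3\sigma_4+3\sigma_5+2\sigma_6+\sigma_7.$$
By Lemma~\ref{L-sigma}, the left-hand side equals
$$62\chi+17P_2+3P_3+2P_4-2P_5,$$
and the right-hand side equals
\begin{multline*}
60\chi-4P_3-8P_4+5P_6+3P_7+7P_8-3P_9\\
+3P_{10}-3P_{11}+2P_{12}-2P_{13}+P_{14}-P_{15}.
\end{multline*}
Rearranging gives \eqref{E1}.
\end{proof}

\begin{proof}[Proof of inequality \eqref{E2}]
By \eqref{E1} we have $2\chi\leq 23$, so $\chi\leq 11$. Lemma~\ref{L-sigma} then gives $\sigma_j\leq 66+4+1=71$ for $2\leq j\leq 74$.

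Suppose that some $(b,r)\in\mathscr B$ has $r>150$. As $b$ is prime to $r$, the residues of $2b,3b,\dots,74b$ modulo $r$ are nonzero, and no two of them agree up to sign. Hence the numbers $\|jb\|_r$ with $2\leq j\leq 74$ are $73$ distinct positive integers, all at most $71$. This is absurd.

So every index $r$ in $\mathscr B$ divides $150!$. By \eqref{RR} with $m=2$, the positive number
$$K_X^3=2P_2+6\chi-\sum_{(b,r)\in\mathscr B}\frac{b(r-b)}{r}$$
is therefore an integer multiple of $1/150!$.
\end{proof}

\section{Main result}
Every smooth projective $3$-fold of general type has a minimal model \cite{Mo}. A minimal $3$-fold $X$ of general type and its resolutions have the same plurigenera, the same Euler characteristic $\chi(\OO_X)=-\chi(\omega_X)$, and the same volume $\Vol(X)=K_X^3$. So Theorems~\ref{T-1} and~\ref{T-2} are equivalent to the two parts of the following statement.

\begin{thm}\label{T-main}
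There are positive constants $c$, $c'$, $m_1$ such that, for every smooth projective $3$-fold $X$ of general type,
\begin{enumerate}
\item[(i)] $\chi(\OO_X)\leq c\Vol(X)$;
\item[(ii)] $P_m(X)\geq c'm^3\Vol(X)$ for all $m\geq m_1$.
\end{enumerate}
\end{thm}

We will use Koll\'ar's theorem \cite[Corollary 4.8]{Ko}, in the form given by M.~Chen \cite[Theorem 0.1]{MC}: \emph{if $X$ is a smooth projective $3$-fold of general type with $P_k\geq 2$, then $|mK_X|$ defines a birational map for all $m\geq 5k+6$.}

\begin{proof}
(i) Choose $t$ so that $P_t$ is the largest of $P_2,\dots,P_{14}$. By \eqref{E1},
\begin{equation}\label{E4}
2\chi\leq 23P_t.
\end{equation}
If $P_k\leq 1$ for $2\leq k\leq 150$, then $\chi\leq 11\leq 11\cdot 150!\,\Vol(X)$ by \eqref{E2}.

Otherwise $|mK_X|$ is birational for all $m\geq 756$. Put $n=770$. Since $|(n-t)K_X|$ is nonempty, $P_t\leq P_n$. After blowing up $X$ we may assume that the moving part $|M|$ of $|nK_X|$ is free. It maps $X$ birationally onto a nondegenerate $3$-fold in $\mathbb P^{P_n-1}$ of degree
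$$d=M^3=\Vol(M)\leq n^3\Vol(X).$$
The degree of a nondegenerate variety exceeds its codimension, so $P_n\leq d+3\leq 4d$. Together with \eqref{E4} this gives
\begin{equation}\label{E5}
\chi\leq 46\,n^3\Vol(X).
\end{equation}
In both cases (i) holds with $c=11\cdot 150!$.

(ii) Choose $m_1\geq 2$ with $m_1(m_1-1)\geq 24c$. For $m\geq m_1$, formula \eqref{RR} and part (i) give
$$P_m\geq(2m-1)\Big(\frac{m(m-1)}{12}-c\Big)\Vol(X)\geq\frac{m^3}{32}\Vol(X),$$
because $(2m-1)m(m-1)/24\geq m^3/32$ for $m\geq 2$.
\end{proof}

\begin{rem}\label{R}
The values $c=32\cdot 120^3$, $c'=5/89168$ and $m_1=112$ are stated in \cite{CH} on the strength of the effective results of Chen and Chen. These include the birationality of $|mK_X|$ for all $m\geq 77$ (see \cite{CC2}, where it is proved for $m\geq 73$). That theorem was not used above. If we grant it, we may take
$$c=46\cdot 91^3<32\cdot 120^3,\qquad c'=\frac1{17000}>\frac5{89168},\qquad m_1=112.$$

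Indeed, \eqref{E5} then always holds with $n=91$. For the plurigenera, recall that $P_{u+v}\geq P_u+P_v-1$ when $P_u,P_v>0$. Let $m\geq 112$ and $q=\lfloor (m-77)/14\rfloor\geq 2$, so that $m-qt\geq 77$ and $m\leq 14q+90\leq 59q$. If $P_t\geq 2$, then $P_m\geq q(P_t-1)\geq mP_t/118$. If $P_t\leq 1$, the same bound follows from $P_m\geq 3\lfloor m/77\rfloor\geq 3m/154$, which holds because $P_s\geq 4$ for $s\geq 77$. By \eqref{E4} we get $(2m-1)\chi\leq 23mP_t\leq 2714P_m$. Now \eqref{RR} gives
$$2715P_m\geq\frac{m(m-1)(2m-1)}{12}\Vol(X)\geq\frac{4}{25}m^3\Vol(X),$$
and so $P_m\geq m^3\Vol(X)/17000$.
\end{rem}

\end{document}
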